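\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, parskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Crit}{Crit}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Goldenshluger--Lepski Method over RKHSs without Chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Page and Gr\"unew\"alder showed that the Goldenshluger--Lepski method can select the radius of a constrained least-squares estimator in a reproducing kernel Hilbert space (RKHS), and that for Gaussian kernels it can select the width at the same time. We give one short proof of both results. The noise is controlled for all widths at once by treating the inverse squared width as the time of a reverse martingale. Doob's inequality then takes the place of chaining, covering numbers and the Hanson--Wright inequality. The passage from the empirical norm to the population norm is made on a single deterministic ball, so Talagrand's concentration inequality is not needed either. The estimators and assumptions are unchanged. The bounds lose their second-order term, and the condition on the penalty no longer involves an entropy integral.
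\end{abstract}

\textbf{Keywords:} Adaptive Estimation, Goldenshluger--Lepski Method, Reverse Martingale, RKHS Regression.

\section{Introduction}

The best amount of regularisation for a nonparametric estimator depends on the function being estimated, so in practice it has to be chosen from the data. The Goldenshluger--Lepski method makes this choice by comparing each candidate estimator with all of the rougher candidates. To analyse it, one needs a majorant, that is, a bound on the random part of these comparisons which is valid for all of them together. Finding the majorant is usually most of the work.

Page and Gr\"unew\"alder \cite{PG} carried out such an analysis for least-squares estimators constrained to a ball in a reproducing kernel Hilbert space (RKHS). They treat a fixed RKHS, where the radius of the ball is selected, and a collection of Gaussian RKHSs, where the width of the kernel is selected too. In each case they prove an oracle inequality (their Theorems 2 and 8). They deduce that the squared $L^2(P)$ error is of order $n^{-\beta/(1+\beta)}$ with high probability when the regression function belongs to an interpolation space with parameter $\beta$ (their Corollaries 4 and 9). Our numbering of their results follows the main text of the arXiv version.

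Two parts of their proof are long. The majorant for Gaussian kernels is built from a conditional Hanson--Wright inequality, a maximal inequality and a chaining bound in an Orlicz space, and estimates of covering numbers. The empirical and population norms are then compared over all radii and all widths, using Talagrand's concentration inequality and the chaining bound again.

We shorten both parts. For the majorant, we give the errors random complex phases and let a Brownian motion rotate them. The quadratic forms to be bounded, one for each width, are then dominated by conditional expectations of one reverse martingale. For the comparison of norms, we use the fact that the selection rule has already confined the estimator to a deterministic ball. The textbook Rademacher bound for that ball is enough. Besides basic properties of RKHSs, the only results we import are this bound, the contraction principle and Doob's $L^2$ inequality.

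The outcome is Theorem \ref{tOracle} and Corollary \ref{cRate}, which imply the four bounds of \cite{PG} listed above, with the same tuning parameters and probabilities. They are proved in full in Appendices \ref{sReg} and \ref{sGL}, and no lemma of \cite{PG} or \cite{PGI} is assumed.

\subsection{Literature Review}

Selection by pairwise comparison goes back to Lepski \cite{L}, and the form used here to Goldenshluger and Lepski \cite{GL}. De Vito, Pereverzyev and Rosasco \cite{DPR} apply Lepski's method to kernel regression. The constrained estimators are analysed for a fixed radius in \cite{PGI}. The closest work is \cite{PG}, and we know of no other proof of its results. We keep three of its ideas: reducing the noise to one random variable which does not depend on the radius, comparing two parameters through their least upper bound, and bounding the selected penalty by the value of the criterion. In \cite{PG} the last of these is applied after the change of norm, whereas we apply it before. Bounding the norm of an estimator before taking a uniform deviation bound is familiar from the theory of support vector machines \cite{SC}.

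Bounds which are uniform over Gaussian widths are known from work on learning the kernel. Ying and Zhou \cite{YZ} prove a uniform Glivenko--Cantelli property. Ying and Campbell \cite{YC} bound the associated Rademacher chaos over all widths using entropy integrals and the pseudo-dimension, and Sriperumbudur \cite{S} obtains related bounds by chaining. So it is not new that the range of widths can be removed from a bound of this type. What we add is a direct proof, valid for subgaussian errors and with small constants.

The martingale in that proof is an instance of Rota's construction \cite{R}, which derives maximal inequalities for symmetric Markov semigroups from Doob's inequality. See also Stein \cite{St} and the exposition in \cite{DGM}. We have not seen it applied to the width of a kernel, and we verify the instance we need by hand. The exchange of random signs for random phases at the cost of a factor $\pi/2$ is classical. The Gaussian linearisation in Lemma \ref{lOne} is the device used by Hsu, Kakade and Zhang \cite{HKZ}, and Lemma \ref{lBall} is a standard Rademacher argument in the manner of Bartlett and Mendelson \cite{BM}.

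\section{Problem Definition}

We observe independent and identically distributed pairs $(X_j,Y_j)$, $1\le j\le n$, where $X_j$ has law $P$ on a measurable space $S$ and $Y_j$ is real. The target is the regression function $g$, given by $g(X_j)=\E(Y_j\mid X_j)$, and the errors are $\eps_j=Y_j-g(X_j)$. A random variable $U$ is called $\sigma^2$-subgaussian when $\E e^{sU}\le e^{\sigma^2s^2/2}$ for every $s\in\real$. Keeping the labels of \cite{PG}, we assume for some $C,\sigma>0$ that
\begin{itemize}
\item[($g$1)] $\|g\|_\infty\le C$,
\item[($Y$)] conditionally on $X_j$, the error $\eps_j$ is $\sigma^2$-subgaussian.
\end{itemize}
Let $P_n$ be the empirical law of the $X_j$. We write $Pf$ and $P_nf$ for integrals, $\|\cdot\|_P$ and $\|\cdot\|_n$ for the norms of $L^2(P)$ and $L^2(P_n)$, and $\langle\cdot,\cdot\rangle_n$ for the empirical inner product. Estimators are clipped by $V(y)=\max(-C,\min(y,C))$. This map is $1$-Lipschitz, and $Vg=g$.

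\section{Regression for a Fixed RKHS and for a Collection of RKHSs}

We work under either of the following assumptions.
\begin{itemize}
\item[($H$)] $H$ is a separable RKHS on $S$ whose kernel $k\neq0$ is bounded and measurable.
\item[($\mathcal K$2)] $S\subseteq\real^d$, and $\Gamma$ is a non-empty subset of $[u,v]$, where $0<u\le v$. For $\gamma\in[u,v]$, the RKHS $H_\gamma$ on $S$ has kernel $k_\gamma(x,y)=\gamma^{-d}\exp(-\|x-y\|_2^2/\gamma^2)$.
\end{itemize}
To treat them together, under ($H$) we set $u=v=1$, $\Gamma=\{1\}$, $H_1=H$ and $k_1=k$. Let $\|\cdot\|_\gamma$ and $B_\gamma$ be the norm and closed unit ball of $H_\gamma$, and let $\kappa_\gamma=\sup_x k_\gamma(x,x)^{1/2}$, so that $\|f\|_\infty\le\kappa_\gamma\|f\|_\gamma$. Each $H_\gamma$ is separable and consists of measurable functions (Lemmas 4.24 and 4.33 of \cite{SC}). Put $M=1$ under ($H$) and $M=(v/u)^{d/2}$ under ($\mathcal K$2). Then
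\begin{equation}\label{eNest}
\kappa_\gamma\le\kappa_u\le M\kappa_\gamma
\qquad\text{and}\qquad
B_\gamma\subseteq B_{\gamma'}\quad\text{for }u\le\gamma'\le\gamma\le v.
\end{equation}
The inclusion is well known. The formula $k_\gamma(x,y)=(4\pi)^{-d/2}\int e^{i\langle\omega,x-y\rangle}e^{-\gamma^2\|\omega\|_2^2/4}\,d\omega$ shows that $k_{\gamma'}-k_\gamma$ is positive definite, and adding a positive definite kernel enlarges the unit ball (Section I.7 of \cite{A}).

For $r\ge0$, let $\hat h_{\gamma,r}$ minimise $\sum_j(f(X_j)-Y_j)^2$ over $f\in rB_\gamma$. The minimiser in the span of the $k_\gamma(X_j,\cdot)$ is used in \cite{PG}, but any choice will do. The errors enter our bounds only through
\[
Z=\sup_{\gamma\in\Gamma}\frac1{\kappa_\gamma}\Bigl\|\frac1n\sum_{j=1}^n\eps_jk_\gamma(X_j,\cdot)\Bigr\|_\gamma .
\]
We bound an exponential moment of $Z^2$ in Lemma \ref{lOne} for one kernel and in Lemma \ref{lAll} for all Gaussian kernels. This gives the majorant.

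\begin{theorem}\label{tMaj}
Assume ($Y$), and either ($H$) or ($\mathcal K$2). For $t\ge1$, there is an event $E_t$ of probability at least $1-e^{-t}$ on which
\[
\|\hat h_{\gamma,r}-h\|_n^2\le32\sigma\kappa_\gamma r(t/n)^{1/2}+\|h-g\|_\infty^2
\]
for all $\gamma\in\Gamma$, $r\ge0$ and $h\in rB_\gamma$. Under ($H$), the constant $32$ can be replaced by $20$.
\end{theorem}

\subsection{The Goldenshluger--Lepski Method}

Fix a non-empty set of radii $R\subseteq[0,\infty)$ and tuning parameters $\tau,\nu>0$. Put $\lambda=\tau/\kappa_1$ under ($H$) and $\lambda=\tau$ under ($\mathcal K$2). The penalty and the approximation error of $\theta=(\gamma,r)$ are
\[
p(\theta)=\lambda\kappa_\gamma rn^{-1/2}
\qquad\text{and}\qquad
I_\infty(g,\theta)=\inf_{h\in rB_\gamma}\|h-g\|_\infty^2 .
\]
Thus $p(\theta)$ is $\tau rn^{-1/2}$ under ($H$) and $\tau\gamma^{-d/2}rn^{-1/2}$ under ($\mathcal K$2). We order $\Gamma\times R$ by writing $(\gamma',r')\succeq(\gamma,r)$ when $\gamma'\le\gamma$ and $r'\ge r$. Any two parameters have the least upper bound $(\gamma,r)\vee(\gamma',r')=(\gamma\wedge\gamma',r\vee r')$. The method selects a minimiser $\hat\theta=(\hat\gamma,\hat r)$ over $\Gamma\times R$ of
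\[
\Crit(\theta)=\sup_{\theta'\succeq\theta}\Bigl(\|\hat h_\theta-\hat h_{\theta'}\|_n^2-p(\theta)-p(\theta')\Bigr)+2(1+\nu)p(\theta).
\]
In both settings this is exactly the rule of \cite{PG}. Our bounds hold on a measurable event for every minimiser, so we need no assumption on the measurability of $\hat\theta$.

\begin{theorem}\label{tOracle}
Assume ($g$1), ($Y$), and either ($H$) or ($\mathcal K$2). Let $t\ge1$ and $\lambda\ge64\sigma t^{1/2}$. On an event of probability at least $1-2e^{-t}$,
\[
\|V\hat h_{\hat\theta}-g\|_P^2\le D\inf_{\theta\in\Gamma\times R}\bigl(p(\theta)+I_\infty(g,\theta)\bigr),
\qquad
D=\Bigl(7+\frac C\sigma\Bigr)(3+\nu)\Bigl(2+\frac M\nu\Bigr).
\]
\end{theorem}

In this notation, Theorem 2 of \cite{PG} takes $\lambda=80\sigma t^{1/2}$ and Theorem 8 takes $\lambda=84J\sigma t^{1/2}$, where $J\ge1$ is defined by an entropy integral. Both choices are covered. The bound in those theorems is
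\begin{equation}\label{ePG}
\inf_{\theta\in\Gamma\times R}(1+D_1\tau n^{-1/2})\bigl(D_2\,p(\theta)+D_3I_\infty(g,\theta)\bigr),
\end{equation}
with constants which are free of $\tau$, $\theta$ and $n$ and which, like ours, depend on $M$. Theorem \ref{tOracle} gives \eqref{ePG} with $D_2=D_3=D$ and any $D_1\ge0$.

Rates of convergence require a smoothness assumption. The assumptions ($g$2) and ($g$3) of \cite{PG} place $g$ in the interpolation space $[C(S),H_\alpha]_{\beta,\infty}$ with norm at most $B$, for some $\alpha\in[u,v]$, $\beta\in(0,1)$ and $B>0$. By the definition of that norm,
\begin{equation}\label{eInter}
\inf_{h\in H_\alpha}\bigl(\|g-h\|_\infty+s\|h\|_\alpha\bigr)\le Bs^\beta\qquad\text{for all }s>0.
\end{equation}
The sets of radii considered there are
\begin{itemize}
\item[($R$1)] $R=[0,\infty)$,
\item[($R$2)] $R=\bigl(\{0,b,2b,\dots\}\cap[0,an^{1/2})\bigr)\cup\{an^{1/2}\}$, where $a,b>0$.
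\end{itemize}
The set of widths is either $[u,v]$ or a geometric grid starting at $u$. We only use that it contains $u$.

\begin{corollary}\label{cRate}
In the setting of Theorem \ref{tOracle}, assume also \eqref{eInter}, $u\in\Gamma$, and either ($R$1) or ($R$2). On an event of probability at least $1-2e^{-t}$,
\[
\|V\hat h_{\hat\theta}-g\|_P^2\le D'\tau n^{-\beta/(1+\beta)},
\]
where $D'$ depends on neither $n$ nor $\tau$.
\end{corollary}

This is the bound of Corollaries 4 and 9 of \cite{PG} without their additional term of order $\tau^2n^{-(1+3\beta)/(2(1+\beta))}$. The statements in \cite{PG} also name the particular events of probability at least $1-2e^{-t}$ which arise in their proofs. Appendix \ref{sEvents} recovers that wording as well. Nothing else depends on it.

\section{Discussion}

The proof has three steps: a bound on $Z$, a deterministic argument about the selection rule, and a deviation bound on one ball. Apart from the nesting \eqref{eNest}, the Gaussian case costs only Lemma \ref{lAll}. Since that lemma holds over all widths in every dimension, $\tau$ can be chosen without reference to $u$, $v$ or $d$. The constant $D$ still contains $(v/u)^{d/2}$, so we do not settle the question raised in \cite{PG} of letting the smallest width tend to zero.

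We have confined ourselves to the main results of \cite{PG}. We do not need or reprove its non-adaptive bound for general collections of kernels (Theorem 6), and we make no claim about its bounds in expectation (Corollaries 5 and 10).

\appendix

\section{Proof of the Regression Results}\label{sReg}

\subsection{Auxiliary Results}

In this subsection, $\eps_1,\dots,\eps_n$ are any independent $\sigma^2$-subgaussian random variables. In particular, they have mean zero. The first lemma deals with one kernel.

\begin{lemma}\label{lOne}
If $z_1,\dots,z_n$ lie in the unit ball of a real Hilbert space, then
\[
\E\exp\Bigl(\frac{\|\sum_j\eps_jz_j\|^2}{4\sigma^2n}\Bigr)\le\sqrt2 .
\]
\end{lemma}

\begin{proof}
Let $G$ be a standard Gaussian vector in the span of the $z_j$, independent of $\eps$. Since $\E e^{\langle G,y\rangle}=e^{\|y\|^2/2}$ for $y$ in this span, the left-hand side equals
\[
\E\exp\Bigl(\frac{\sum_j\eps_j\langle G,z_j\rangle}{\sigma(2n)^{1/2}}\Bigr)
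\le\E\exp\Bigl(\frac1n\sum_j\frac{\langle G,z_j\rangle^2}4\Bigr)
\le\frac1n\sum_j\E e^{\langle G,z_j\rangle^2/4}\le\sqrt2 .
\]
The three inequalities use the subgaussian bound given $G$, convexity, and the fact that $\langle G,z_j\rangle$ is a centred Gaussian of variance at most $1$.
\end{proof}

The second lemma deals with all Gaussian kernels. It uses Doob's inequality, which states that $\E\max_{q\le m}N_q^2\le4\E N_m^2$ for a non-negative submartingale $N_1,\dots,N_m$ (Section 14.11 of \cite{W}).

\begin{lemma}\label{lAll}
Let $x_1,\dots,x_n\in\real^d$ and $Q(s)=\sum_{j,l}\eps_j\eps_l\,e^{-s\|x_j-x_l\|_2^2}$. Then
\[
\E\sup_{s>0}\exp\Bigl(\frac{Q(s)}{20\sigma^2n}\Bigr)\le4\sqrt2 .
\]
\end{lemma}

\begin{proof}
Put $c=1/(20\sigma^2n)$. Take a copy $\eps'$ of $\eps$, angles $\phi_j$ uniform on $[-\pi/2,\pi/2]$ and a standard Brownian motion $W$ in $\real^d$, all independent of each other and of $\eps$. Let
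\[
\xi_j=\frac\pi2(\eps_j-\eps_j')e^{i\phi_j}
\qquad\text{and}\qquad
U=\Bigl|\sum_j\xi_j\Bigr|^2 .
\]
The $\xi_j$ are independent. Their laws are invariant under rotations of $\mathbb C$ because $\eps_j-\eps_j'$ is symmetric, and $\E(\xi_j\mid\eps)=\eps_j$ because $\E e^{i\phi_j}=2/\pi$. As $\pi^2/2\le5$, the variables $\frac\pi2(\eps_j-\eps_j')$ are $5\sigma^2$-subgaussian. Lemma \ref{lOne} in $\mathbb C=\real^2$, applied given the angles, shows that $\E e^{cU}\le\sqrt2$.

Now rotate the phases by setting $\zeta_j(s)=\xi_je^{i\langle W_s,x_j\rangle}$. Let $\mathcal G_s$ be generated by the vector $\zeta(s)$ and the increments $W_{s'}-W_s$ for $s'\ge s$. These determine $\zeta(s')$ for $s'\ge s$, so $\mathcal G_s$ decreases in $s$ and $U_s=\E(U\mid\mathcal G_s)$ is a reverse martingale. By rotation invariance, the law of $\zeta(s)$ given $W$ is that of $\xi$. Hence $\zeta(s)$ is independent of $W$, and so $W_s$ is independent of $\mathcal G_s$. Substituting $\xi_j=\zeta_j(s)e^{-i\langle W_s,x_j\rangle}$ in $U$ and integrating out $W_s$ gives
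\[
U_s=\sum_{j,l}\zeta_j(s)\overline{\zeta_l(s)}\,e^{-s\|x_j-x_l\|_2^2/2}
=\sum_{j,l}\xi_j\overline{\xi_l}\,e^{i\langle W_s,x_j-x_l\rangle}e^{-s\|x_j-x_l\|_2^2/2}.
\]
Since $W_s$ is also independent of $(\eps,\xi)$, we can integrate it out a second time:
\[
\E(U_s\mid\eps)=\sum_{j,l}\E(\xi_j\overline{\xi_l}\mid\eps)\,e^{-s\|x_j-x_l\|_2^2}\ge Q(s).
\]
The inequality holds because $\E(\xi_j\overline{\xi_l}\mid\eps)$ equals $\eps_j\eps_l$ for $j\ne l$ and is at least $\eps_j^2$ for $j=l$.

Let $T\subseteq(0,\infty)$ be finite. The variables $e^{cU_s/2}$ for $s\in T$, listed by decreasing $s$ and followed by $e^{cU/2}$, form a submartingale. The inequalities of Jensen and Doob give
\[
\E\max_{s\in T}e^{cQ(s)}\le\E\max_{s\in T}e^{cU_s}\le4\E e^{cU}\le4\sqrt2 .
\]
Let $T$ increase to the positive rationals and use the continuity of $Q$.
\end{proof}

\subsection{Main Results}

\begin{proof}[Proof of Theorem \ref{tMaj}]
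Given the covariates, the errors are independent and $\sigma^2$-subgaussian. Under ($H$), Lemma \ref{lOne} with $z_j=k(X_j,\cdot)/\kappa_1$ and Markov's inequality give
\[
\prob\bigl(Z>5\sigma(t/n)^{1/2}\bigr)\le\sqrt2\,e^{-25t/4}\le e^{-t}.
\]
Under ($\mathcal K$2), we have $n^2Z^2=\sup_{\gamma\in\Gamma}Q(\gamma^{-2})$ with $x_j=X_j$, so Lemma \ref{lAll} gives
\[
\prob\bigl(Z>8\sigma(t/n)^{1/2}\bigr)\le4\sqrt2\,e^{-16t/5}\le e^{-t}.
\]
Let $E_t$ be the complement of the relevant event. For $h\in rB_\gamma$, put $f=\hat h_{\gamma,r}-h$, so that $\|f\|_\gamma\le2r$. The first-order condition for least squares over the convex set $rB_\gamma$ is $\langle Y-\hat h_{\gamma,r},f\rangle_n\ge0$. Together with the reproducing property, this yields
\[
\|f\|_n^2\le\langle\eps,f\rangle_n+\langle g-h,f\rangle_n
\le2\kappa_\gamma rZ+\tfrac12\|h-g\|_\infty^2+\tfrac12\|f\|_n^2 .
\]
Thus $\|f\|_n^2\le4\kappa_\gamma rZ+\|h-g\|_\infty^2$, which gives the claim on $E_t$.
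\end{proof}

\section{Proof of the Goldenshluger--Lepski Method}\label{sGL}

\subsection{Auxiliary Results}

The first lemma is deterministic. It bounds the selected radius and the empirical error together. Let $K=(3+\nu)(2+M/\nu)$.

\begin{lemma}\label{lSelect}
Let $\theta=(\gamma,r)\in\Gamma\times R$ and $\delta\ge p(\theta)$. Suppose that a function $h$ satisfies $\|\hat h_{\theta'}-h\|_n^2\le\delta+p(\theta')/2$ for all $\theta'\succeq\theta$. Then
\[
p(u,r\vee\hat r)\le K\delta
\qquad\text{and}\qquad
\|\hat h_{\hat\theta}-h\|_n^2\le3K\delta .
\]
\end{lemma}

\begin{proof}
For $\theta'\succeq\theta$, passing through $h$ gives $\|\hat h_\theta-\hat h_{\theta'}\|_n^2\le4\delta+p(\theta)+p(\theta')$. Hence $\Crit(\hat\theta)\le\Crit(\theta)\le\Delta$, where $\Delta=2(3+\nu)\delta$. In other words,
\begin{equation}\label{eCrit}
\|\hat h_{\hat\theta}-\hat h_{\theta'}\|_n^2+(1+2\nu)p(\hat\theta)\le\Delta+p(\theta')
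\qquad\text{for all }\theta'\succeq\hat\theta .
\end{equation}
The choice $\theta'=\hat\theta$ gives $p(\hat\theta)\le\Delta/(2\nu)$, and we also have $p(\theta)\le\delta\le\Delta/(2\nu)$. By \eqref{eNest},
\[
p(\theta\vee\hat\theta)\le p(u,r\vee\hat r)\le M\Delta/(2\nu)=K\delta-\Delta .
\]
Now take $\theta'=\theta\vee\hat\theta$. Then $\|\hat h_{\hat\theta}-\hat h_{\theta'}\|_n^2\le K\delta$ by \eqref{eCrit}, and $2\|\hat h_{\theta'}-h\|_n^2\le2\delta+p(\theta')\le K\delta$ by hypothesis. Therefore $\|\hat h_{\hat\theta}-h\|_n^2\le2K\delta+K\delta$.
\end{proof}

The second lemma changes the norm on one ball. Let $\mathcal F$ be a uniformly bounded class of measurable functions which is separable in the supremum norm. Write $\Rad(\mathcal F)=\E\sup_{f\in\mathcal F}n^{-1}\sum_j\omega_jf(X_j)$, where the $\omega_j$ are independent uniform signs, independent of the data. We use two textbook facts (Theorem 3.3 and Lemma 5.7 of \cite{MRT}). If the functions in $\mathcal F$ take values in $[0,A]$, then with probability at least $1-e^{-t}$,
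\begin{equation}\label{eRad}
\sup_{f\in\mathcal F}(Pf-P_nf)\le2\Rad(\mathcal F)+A\bigl(t/(2n)\bigr)^{1/2}.
\end{equation}
If $\psi:\real\to\real$ is $L$-Lipschitz, then the contraction principle states that $\Rad(\psi\circ\mathcal F)\le L\Rad(\mathcal F)$.

\begin{lemma}\label{lBall}
Let $\psi(y)=\min(y^2,4C^2)$, $\rho\ge0$ and $t\ge1$. With probability at least $1-e^{-t}$,
\[
P\psi(f)\le\|f\|_n^2+10C\kappa_u\rho(t/n)^{1/2}\qquad\text{for all }f\in\rho B_u .
\]
\end{lemma}

\begin{proof}
By the reproducing property and Jensen's inequality,
\[
\Rad(\rho B_u)=\rho\,\E\Bigl\|\frac1n\sum_j\omega_jk_u(X_j,\cdot)\Bigr\|_u\le\kappa_u\rho n^{-1/2}.
\]
The function $\psi$ is $4C$-Lipschitz and $0\le\psi(y)\le2C|y|$. So \eqref{eRad} applies to $\psi\circ(\rho B_u)$ with $A=2C\kappa_u\rho$, and its right-hand side is at most $(8+(2t)^{1/2})C\kappa_u\rho n^{-1/2}$. Finally, $P_n\psi(f)\le\|f\|_n^2$.
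\end{proof}

\subsection{Main Results}

\begin{proof}[Proof of Theorem \ref{tOracle}]
Fix $\theta=(\gamma,r)\in\Gamma\times R$ and $h\in rB_\gamma$. Define the deterministic numbers
\[
\delta=p(\theta)+\|h-g\|_\infty^2
\qquad\text{and}\qquad
\rho=\frac{2K\delta n^{1/2}}{\lambda\kappa_u}.
\]
Let $F$ be the event of Lemma \ref{lBall} for this $\rho$, and work on $E_t\cap F$. By \eqref{eNest}, $h$ belongs to the ball indexed by any $\theta'\succeq\theta$. Since $32\sigma t^{1/2}\le\lambda/2$, Theorem \ref{tMaj} supplies the hypothesis of Lemma \ref{lSelect}. The function $f=\hat h_{\hat\theta}-h$ therefore satisfies
\[
\|f\|_u\le2(r\vee\hat r)\le\rho
\qquad\text{and}\qquad
\|f\|_n^2\le3K\delta .
\]
Pointwise, $(V\hat h_{\hat\theta}-Vh)^2\le\psi(f)$ and $(Vh-g)^2\le\delta$. Hence
\[
\|V\hat h_{\hat\theta}-g\|_P^2\le2P\psi(f)+2\delta
\le6K\delta+\frac{40Ct^{1/2}}{\lambda}K\delta+2\delta\le D\delta .
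\]
To reach the infimum, choose pairs $(\theta_m,h_m)$ whose values $\delta_m$ converge to it, and let $F_m$ be their events. The event that infinitely many $F_m$ occur has probability at least $1-e^{-t}$ by Fatou's lemma. The stated bound holds on its intersection with $E_t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cRate}]
Under ($R$1), set $a=b=1$. Let $r_0=an^{(1-\beta)/(2(1+\beta))}$. As $r_0\le an^{1/2}$, in either case there is some $r\in R\cap[r_0,r_0+b]$. Apply \eqref{eInter} with $s=(2B/r_0)^{1/(1-\beta)}$ to find $h$ with $\|g-h\|_\infty\le2Bs^\beta$ and $\|h\|_\alpha\le2Bs^{\beta-1}=r_0$. By \eqref{eNest}, $h\in rB_u$. So $\theta=(u,r)$ satisfies
\[
p(\theta)+I_\infty(g,\theta)\le\Bigl(\lambda\kappa_u(a+b)+(2B)^{2/(1-\beta)}a^{-2\beta/(1-\beta)}\Bigr)n^{-\beta/(1+\beta)}.
\]
Since $\lambda\ge64\sigma$ and $\lambda$ is a fixed multiple of $\tau$, the bracket is at most a constant times $\tau$. Now apply Theorem \ref{tOracle}.
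\end{proof}

\section{The Events Used by Page and Gr\"unew\"alder}\label{sEvents}

This appendix serves only to match the wording of \cite{PG}. Let $(c_1,c_2)$ be $(20,97)$ under ($H$) and $(21J,151J)$ under ($\mathcal K$2), so that the choice made there is $\lambda=4c_1\sigma t^{1/2}$. Here $J^2=1+162\int_0^{1/2}\log(2N(x))\,dx$ for certain covering numbers $N(x)\ge1$, so $J\ge7$. The events called $A_{1,t},A_{2,t}$ under ($H$) and $A_{3,t},A_{4,t}$ under ($\mathcal K$2) are events on which, respectively,
\begin{align}
\|\hat h_{\gamma,r}-h\|_n^2&\le c_1\sigma\kappa_\gamma r(t/n)^{1/2}+4\|h-g\|_\infty^2,\label{eA}\\
|(P-P_n)(Vf_1-Vf_2)^2|&\le C\kappa_\gamma r\bigl(c_2(t/n)^{1/2}+8t/(3n)\bigr)\label{eB}
\end{align}
for all $\gamma\in\Gamma$, $r\ge0$ and $h,f_1,f_2\in rB_\gamma$.

\emph{The bounds hold on these events.} Fix $\theta=(\gamma,r)\in\Gamma\times R$ and $h\in rB_\gamma$. By \eqref{eA}, Lemma \ref{lSelect} applies with $\delta=p(\theta)+4\|h-g\|_\infty^2$. The ball indexed by $\theta\vee\hat\theta$ contains $h$ and $\hat h_{\hat\theta}$, and $p(\theta\vee\hat\theta)\le K\delta$. So \eqref{eB} gives
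\[
\|V\hat h_{\hat\theta}-Vh\|_P^2\le K\delta\Bigl(3+\frac{Cc_2}{4c_1\sigma}+\frac{C\lambda}{6c_1^2\sigma^2n^{1/2}}\Bigr).
\]
Since $(Vh-g)^2\le\delta$, taking the infimum over $h$ and $\theta$ gives \eqref{ePG}. The choice of $\theta$ in the proof of Corollary \ref{cRate} then gives the rates stated in \cite{PG}.

\emph{Each inequality holds with probability at least $1-e^{-t}$.} For \eqref{eA}, this is Theorem \ref{tMaj}. For \eqref{eB}, let $\mathcal B=\bigcup_{\gamma\in\Gamma}\kappa_\gamma^{-1}B_\gamma\subseteq H_u$. Then $\Rad(\mathcal B)\le mn^{-1/2}$, with $m=1$ under ($H$) and $m=6$ under ($\mathcal K$2). The latter follows from Lemma \ref{lAll} for random signs and Jensen's inequality, as $20\log(4\sqrt2)<36$.

Let $T(w)$ be the supremum of the left-hand side of \eqref{eB} over $f_1,f_2\in w\mathcal B$. Contracting first $\psi$ and then $V$ shows that this class of functions $(Vf_1-Vf_2)^2$ has Rademacher average at most $8Cwmn^{-1/2}$. For each integer $q\ge0$ and $w=2^qC$, apply \eqref{eRad} to the class and to $4C^2$ minus the class, with $t+q+2$ in place of $t$. Outside an event of probability $2\sum_qe^{-t-q-2}\le e^{-t}$, all such $w$ satisfy
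\[
T(w)\le\frac{16Cwm}{n^{1/2}}+4C^2\Bigl(\frac{t+q+2}{2n}\Bigr)^{1/2}\le(16m+5)Cw(t/n)^{1/2}.
\]
The function $T$ is non-decreasing. For $w\le C$ no clipping occurs, so $T(w)=(w/C)^2T(C)$. Hence $T(w)\le(32m+10)Cw(t/n)^{1/2}$ for every $w\ge0$. As $32m+10\le c_2$, taking $w=\kappa_\gamma r$ proves \eqref{eB}.

\end{document}
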